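\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kawasaki dynamics with summable interactions]{Hydrodynamic limit of the Kawasaki dynamics with arbitrary summable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

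\begin{abstract}
We prove the hydrodynamic limit of the Kawasaki dynamics for unbounded vector-valued spins in any dimension. The interaction only has to be summable, and the single-site potential may grow arbitrarily fast. Phase transitions are allowed, and no entropy bound is imposed on the initial data. For the hydrodynamic limit, this answers the three questions left open by Kwon, Menz and Nam. The proof gives an error estimate. If the interaction decays with exponent $\alpha\in(d,d+1)$, the mean square error is at most of order $(\log N)^{-(\alpha-d)/(2d-\alpha)}$. This order is attained within our class of models, which includes many-body terms.
\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit replaces a large random system by a deterministic partial differential equation. For the Kawasaki dynamics of continuous spins, also known as the conservative Ginzburg--Landau model, the equation is
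\[
\partial_t\zeta=\Delta\nabla\varphi(\zeta),
\]
where $\varphi$ is the free energy per site. The function $\varphi$ exists whenever the interaction is summable, whether or not the Gibbs measure mixes. It is therefore natural to ask if summability also suffices for the hydrodynamic limit. We show that it does.

For non-interacting Hamiltonians the limit goes back to Fritz~\cite{Fri87}, Guo, Papanicolaou and Varadhan~\cite{GPV88}, and Yau~\cite{Yau91}. Rezakhanlou~\cite{Rez90} obtained it, without a rate, for a class of finite-range interactions in any dimension, allowing for phase transitions. The two-scale approach of Grunewald, Otto, Villani and Westdickenberg~\cite{GOVW09} opened the way to error estimates. Still without interactions, Fathi and Menz~\cite{FM14} extended it to potentials of polynomial growth, and Dizdar, Menz, Otto and Wu~\cite{DMOW18} bounded the mean square error by $N^{-2/3}$ for perturbed quadratic potentials.

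Our starting point is the work of Kwon, Menz and Nam~\cite{KMN20}. They carried out the two-scale approach for real spins on the one-dimensional lattice with a perturbed quadratic potential, a diagonally dominant quadratic interaction of finite range, and initial entropy of order $N$. They asked whether their results extend to interactions of infinite range, and if so whether the decay of order $2+\eps$ from~\cite{MN14} is enough. They also asked about the super-quadratic potentials of Menz and Otto~\cite{MO13} and about vector-valued spins.

We prove the hydrodynamic limit with all three extensions at once, in every dimension $d$, and without the entropy assumption (Theorem~\ref{t_hydro}). In particular, decay of order $1+\eps$ suffices in dimension one, and a quartic potential admits every summable interaction at every temperature. We also obtain an error estimate (Theorem~\ref{t_quant}). For interactions decaying like $|i-j|^{-\alpha}$ it is polynomial in $N$ if $d=1$ and $\alpha\ge2$, and logarithmic otherwise. For $d<\alpha<d+1$ we show that the power of the logarithm is the best one that holds uniformly over our class of models (Theorem~\ref{t_lower}).

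The method of~\cite{KMN20} relies on a uniform logarithmic Sobolev inequality (LSI) and on strict convexity of the coarse-grained Hamiltonian. These tools are not available here. Indeed, $\varphi$ can be constant on an interval (Lemma~\ref{l_flat}). Let us describe the three resulting difficulties and how we treat them.

First, we need a substitute for strict convexity. We keep the $H^{-1}$ computation of~\cite{GOVW09}, but prove only that the microscopic chemical potential is monotone up to a small error. As in~\cite{GPV88}, the entropy production shows that this random field varies slowly in space. We reveal well-separated blocks of spins one after another. Martingale increments are orthogonal, so a typical block carries almost no new information about the chemical potential. Its conditional law is then close to a grand canonical measure. The argument is related in spirit to the decompositions of measures with low-complexity gradient by Eldan~\cite{Eld18} and Austin~\cite{Aus19}.

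Second, the rate depends on how large the blocks can be. We prove an LSI on a block whose constant is exponential in the boundary energy rather than in the volume. For Ising spins, such spectral gap bounds come from canonical paths (see~\cite{Sch94,Mar99}). To treat unbounded spins we combine canonical paths with a Lyapunov function as in~\cite{BBCG08}.

Third, without a growth condition the force $\nabla H$ need not be square integrable. This matters because the chemical potential is determined only up to a constant. We fix the constant by using one site with a bounded spin as a reservoir. The site is selected by a partition of unity, as in the IMS localization formula for Schr\"odinger operators.

The following questions remain open.
\begin{itemize}
\item The example in Theorem~\ref{t_lower} may contain a many-body term that depends on $N$. What is the exact rate for one fixed pair interaction with a phase transition?
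\item We do not prove optimality for $\alpha\geq d+1$. In particular, we have not optimized the polynomial rate in dimension one, and without interactions~\cite{DMOW18} gives a better exponent.
\end{itemize}

Section~\ref{s_setting} contains the model and the main results. Section~\ref{s_two} states the two key ingredients and studies the free energy. The ingredients are proved in Sections~\ref{s_lsi} and~\ref{s_mono}. Section~\ref{s_hydro} gives the hydrodynamic limit and Section~\ref{s_lower} the lower bound. The results quoted from the literature are stated in the appendix.

\section*{Conventions and Notation}

\begin{itemize}
\item The constants $c,C>0$ depend only on the data $d,n,\psi_c,J,\delta,u$ of Section~\ref{s_model}, unless we say otherwise. We write $a\lesssim b$ for $a\le Cb$.
\item $[N]=\{1,\dots,N\}$ and $\Lambda=[N]^d$. A box is a product of intervals of $\Z$. Distances between sites are $\ell^\infty$ distances.
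\item $|\cdot|$ is the Euclidean norm or the operator norm. For $x,y\in(\R^n)^\Lambda$ we set $\langle x,y\rangle=N^{-d}x\cdot y$ and $\|x\|^2=\langle x,x\rangle$. The gradient in $x_i\in\R^n$ is $\partial_i$, and $x_B=(x_i)_{i\in B}$.
\item A configuration is identified with a step function on $\T^d$ of mesh $1/N$, and a vector in $\R^n$ with a constant configuration. For $\zeta$ of mean zero, $\|\zeta\|_{H^{-1}}^2=\int\zeta\cdot(-\Delta)^{-1}\zeta$.
\item For $\rho=f\nu$ we write $\Ent(\rho|\nu)=\int\log f\,d\rho$ and $I(\rho|\nu)=\int|\nabla\log f|^2d\rho$.
\end{itemize}

\section{Setting and main results}\label{s_setting}

\subsection{The model}\label{s_model}
Let $d,n\ge1$. The spins take values in $\R^n$. We assume that there are finite constants $J,u\geq0$ and $\delta>0$ with the following properties.
\begin{itemize}
\item The pair interaction $h:\Z^d\to\R^{n\times n}$ satisfies $h(0)=0$, $h(-k)=h(k)^T$ and $\sum_k|h(k)|\le J$.
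\item The single-site potential is $\psi=\psi_c+\psi_b$, where both parts are $C^2$, $\Hess\psi_c\ge J+\delta$, and $\psi_b$ is Lipschitz with $\psi_b(0)=0$.
\item For $r\ge2$ there are many-body terms $U_r\in C^2((\R^n)^{[r]^d})$ with $U_r(0)=0$, which may vanish. Setting $U_1=\psi_b$, we have
\[
\sum_{r\ge1}u_r\le u,\qquad\text{where } u_r:=\sum_{i\in[r]^d}\sup|\partial_iU_r|.
\]
\end{itemize}

\begin{remark}\label{r_class}
The model of~\cite{KMN20} is the case $d=n=1$, $\psi_c(z)=z^2/2$, with $h$ finitely supported, $\psi_b$ bounded in $C^2$ and no many-body terms. Our assumption on $\psi$ holds whenever $\Hess\psi\ge J+\delta$ outside a compact set: take $\psi_b(z)=K(1-\sqrt{1+|z|^2})$ with $K$ large. Summability cannot be dropped, since for $n=1$ and non-summable $h\le0$ the free energy per site tends to $-\infty$.
\end{remark}

For a cube $Q=i+[r]^d$ let $U_Q(x)=U_r(x_{i+\cdot})$. The Hamiltonian of a box $B$ is
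\[
H_B(x)=\sum_{i\in B}\psi_c(x_i)+\frac12\sum_{i,j\in B}x_i\cdot h(i-j)x_j+\sum_{Q\subset B}U_Q(x).
\]
We allow two boundary conditions on $\Lambda$. The \emph{free} one, used in~\cite{KMN20}, is $H=H_\Lambda$. For the \emph{periodic} one we extend $x$ periodically, let $i$ run over $\Lambda$ and $j$ over $\Z^d$, and sum over the cubes $i+[r]^d$ with $i\in\Lambda$ and $r\le N$. In both cases
\[
H=H_c+U,\qquad H_c(x)=\sum_i\psi_c(x_i)+\frac12x\cdot Mx,\qquad \sum_j|M_{ij}|\le J,\qquad|\partial_iU|\le u,
\]
with $M$ symmetric. In particular $\Hess H_c\ge\delta$.

The range of the term $h(k)$ is $|k|_\infty$, and the range of $U_r$ is $r-1$. For integers $s,\ell\ge1$ define
\[
\tau(s)=\sum_{|k|_\infty\ge s}|h(k)|+\sum_{r>s}u_r,\qquad
\eps(\ell)=\frac1\ell\Big(1+\sum_{s=1}^\ell\tau(s)\Big),\qquad
\Gamma(\ell)=\ell^d\eps(\ell)+\log\ell .
\]
Thus $\tau(s)$ is the total strength at one site of the terms of range at least $s$. Both $\tau$ and $\eps$ decrease to $0$, and $\Gamma\geq1$. If all sides of $B$ are at least $\ell$, then
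\begin{equation}\label{e_surface}
\sum_{i\in B}\tau\big(\dist(i,\Z^d\setminus B)\big)\le2d\,|B|\,\eps(\ell).
\end{equation}

The free energy of a box is the Legendre transform
\[
\varphi_B(z)=\sup_{\sigma\in\R^n}\Big(\sigma\cdot z-\frac1{|B|}\log\int e^{\sigma\cdot\sum_ix_i-H_B(x)}dx\Big).
\]
By Proposition~\ref{p_free} below, $\varphi=\lim_{\ell\to\infty}\varphi_{[\ell]^d}$ exists and is convex and $C^1$. In the setting of~\cite{KMN20} it is the function $\varphi$ used there.

\subsection{Hydrodynamic limit of the Kawasaki dynamics}
Let $-A$ be $N^2$ times the nearest-neighbor Laplacian of the discrete torus $\Lambda$. The Kawasaki dynamics is
\[
dX_t=-A\nabla H(X_t)\,dt+\sqrt{2A}\,d\mathsf B_t,
\]
where $\mathsf B$ is a standard Brownian motion. It takes place in the space $\mathcal X$ of configurations with a given mean $m\in\R^n$. It is reversible for the canonical ensemble $\mu$, the probability measure on $\mathcal X$ with density proportional to $e^{-H}$. For $x$ of mean zero let $\|x\|_{\pm1}^2=\langle x,A^{\pm1}x\rangle$. By Fourier series, $\|x\|_{-1}$ and $\|x\|_{H^{-1}}$ are comparable up to a factor that depends only on $d$. The function $\|x-m\|_{-1}^2$ is a Lyapunov function, so the process does not explode.

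The macroscopic equation is
\begin{equation}\label{e_pde}
\partial_t\zeta=\Delta\nabla\varphi(\zeta)\quad\text{on }\T^d .
\end{equation}
Its solution is the $H^{-1}$ gradient flow of $\Phi(\zeta)=\int\varphi(\zeta)$, which is defined for every $\zeta_0\in H^{-1}$. If $\Phi(\zeta_0)<\infty$, it is the usual weak solution (see Theorem~\ref{a_flow}). Throughout, $X_0$ has an arbitrary law on $\mathcal X$, the profile $\zeta_0$ has mean $m$, and
\[
\Theta=\E\|X_0-\zeta_0\|_{H^{-1}}^2 .
\]

\begin{theorem}\label{t_hydro}
Let $\zeta_0\in H^{-1}(\T^d;\R^n)$, and assume that $\Theta\to0$ as $N\to\infty$. Then for every $T>0$,
\[
\lim_{N\to\infty}\sup_{0\le t\le T}\E\|X_t-\zeta_t\|_{H^{-1}}^2=0 .
\]
\end{theorem}

This follows from a quantitative estimate.

\begin{theorem}\label{t_quant}
Assume that $\Phi(\zeta_0)\le E_0$, and let $D=\lfloor N^{1/5}\rfloor$. For every integer $1\le\ell\le D/3$,
\[
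\sup_{0\le t\le T}\E\|X_t-\zeta_t\|_{H^{-1}}^2\le C_d\,\Theta+C(1+\Theta)\Big(\eps(\ell)+e^{C\Gamma(\ell)}\eps(D)^{1/2}\Big).
\]
Here $C_d$ depends only on $d$, and $C$ depends only on $d,n,\psi_c,J,\delta,u,E_0$ and $T$.
\end{theorem}

We say that the interaction has decay exponent $\alpha>d$ if
\begin{equation}\label{e_decay}
\tau(s)\le C_0\,s^{d-\alpha}\qquad\text{for all }s\ge1 .
\end{equation}
For pair interactions this holds if $|h(k)|=O(|k|^{-\alpha})$.

\begin{corollary}\label{c_rates}
Assume~\eqref{e_decay} and $\Phi(\zeta_0)\le E_0$. Then $\sup_{t\le T}\E\|X_t-\zeta_t\|_{H^{-1}}^2\le C(\Theta+r_N)$ for $N\geq C$, where
\[
r_N=\begin{cases}
(\log N)^{-\frac{\alpha-d}{2d-\alpha}},& d<\alpha<d+1,\\
N^{-c},& d=1,\ \alpha\ge2,\\
(\log N)^{-\frac1{d-1}}(\log\log N)^{\frac d{d-1}},& d\ge2,\ \alpha=d+1,\\
(\log N)^{-\frac1{d-1}},& d\ge2,\ \alpha>d+1 .
\end{cases}
\]
The constants depend only on $\alpha$, $C_0$ and the quantities listed in Theorem~\ref{t_quant}.
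\end{corollary}

The first of these rates cannot be improved.

\begin{theorem}\label{t_lower}
Let $d\ge1$, $d<\alpha<d+1$ and $n=2$, with the periodic boundary condition. There are $\psi$, $h$ and constants $c,C_0>0$ with the following property. For every large even $N$ there are many-body terms satisfying~\eqref{e_decay}, a profile with $\Phi(\zeta_0)\le C_0$, and a deterministic $X_0$ with $\Theta\le C_0/N$, such that
\[
\E\|X_1-\zeta_1\|_{H^{-1}}^2\ge c\,(\log N)^{-\frac{\alpha-d}{2d-\alpha}} .
\]
\end{theorem}

\begin{remark}\label{r_ibp}
We often integrate by parts, although $\psi_c$ has no upper bound. Convexity gives $|\nabla\psi_c(z)|\le(z-m)\cdot\nabla\psi_c(z)+C_m$. Hence $|\nabla H|$ is bounded by the radial derivative $(x-m)\cdot\nabla H$ plus a quadratic polynomial. Integration by parts with a radial cutoff then shows that $|\nabla H|$ times any polynomial is integrable under each Gibbs measure below. This justifies all our integrations by parts.
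\end{remark}

\section{Two-scale decomposition}\label{s_two}

The logarithmic partition function in the definition of $\varphi_B$ is smooth and superlinear in $\sigma$, with positive Hessian. So for every $z\in\R^n$ the grand canonical measure
\[
\pi_B^z(dx)\propto\exp\Big(\nabla\varphi_B(z)\cdot\sum_{i\in B}x_i-H_B(x)\Big)dx
\]
has \emph{mean spin} $z$, that is, $|B|^{-1}\sum_i\int x_i\,d\pi_B^z=z$. By positivity of relative entropy,
\begin{equation}\label{e_var}
|B|\,\varphi_B(z)=\min_\rho\mathcal F_B(\rho),\qquad\mathcal F_B(\rho)=\int H_B\,d\rho+\int\rho\log\rho\,dx .
\end{equation}
The minimum is over densities with finite second moment and mean spin $z$, and it is attained at $\pi_B^z$.

Let $3\ell\le D=\lfloor N^{1/5}\rfloor$. Partition $\Lambda$ into boxes, called \emph{blocks}, with all sides between $\ell$ and $3\ell$. Let $P$ be the operator that averages over blocks, and let $Y=P\mathcal X$. The discrete Poincar\'e inequality reads
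\begin{equation}\label{e_poincare}
\|x-Px\|\lesssim\frac\ell N\|x\|_1 .
\end{equation}
For $\eta$ that is constant on each block $B$, with value $\eta(B)$, the coarse-grained Hamiltonian and its gradient are
\[
\bar H(\eta)=N^{-d}\sum_B|B|\,\varphi_B(\eta(B)),\qquad\sigma(\eta)_i=\nabla\varphi_B(\eta(B))\quad(i\in B).
\]
Finally, for $i$ in the block $B$ let $\tau_i=\tau(\dist(i,\Lambda\setminus B))$. In the periodic case this distance is measured on the torus.

\subsection{Key ingredients: logarithmic Sobolev inequality and approximate monotonicity}
The first ingredient is an LSI on one block, uniform in the external field and in the boundary condition.

\begin{theorem}\label{t_lsi}
Let $B$ be a box with sides at most $3\ell$, and let $b\in(\R^n)^B$. Let $y$ be a configuration outside $B$, and let $\mathcal Q$ be a finite set of cubes not contained in $B$. Define
\[
\nu(dx)\propto e^{-V(x)}dx,\qquad V(x)=H_B(x)-b\cdot x+\sum_{Q\in\mathcal Q}U_Q(x,y).
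\]
Then $\Ent(\rho|\nu)\le e^{C\Gamma(\ell)}I(\rho|\nu)$ for all $\rho$.
\end{theorem}

The second ingredient takes the place of strict convexity.

\begin{theorem}\label{t_mono}
Let $\eta\in Y$, and let $\omega$ be a configuration of mean zero such that $\sigma(\eta)-P\omega$ is constant. Let $\rho=f\mu$ be a probability measure with $f\in H^1(\mu)$ and $\log f$ bounded. Let $v=\nabla\log f$ be the gradient along $\mathcal X$, and set
\[
\mathcal M=1+\E_\rho\|x\|^2+\E_\rho\|v\|_1^2+\|\omega\|_1^2 .
\]
Then, with constants that also depend on an upper bound for $\|\eta\|$,
\[
-\E_\rho\langle x-\eta,v-\omega\rangle\lesssim\eps(\ell)+N^{-d}\sum_i\tau_i\,\E_\rho|x_i|^2+e^{C\Gamma(\ell)}\eps(D)\,\mathcal M .
\]
\end{theorem}

\subsection{Moment estimates}

\begin{lemma}\label{l_moment}
For every box $B$ and every $i\in B$ we have $\int|x_i|^2d\pi_B^z\lesssim1+|z|^2$.
\end{lemma}

\begin{proof}
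Write $\E$ for expectation under $\pi_B^z$, and let $a_i=(\E|x_i|^2)^{1/2}$. Since $\sum_i\E(x_i-z)=0$, constant vectors do not contribute to the following integration by parts:
\[
n|B|=\sum_i\E\big[(x_i-z)\cdot(\partial_iH_B-\nabla\psi_c(z))\big]\ge\sum_i\E\big[\delta|x_i-z|^2-(J|z|+u)|x_i-z|\big].
\]
Hence the average $\bar a$ of the $a_i$ satisfies $\bar a\lesssim1+|z|$.

For $i\ne j$, another integration by parts gives $\E[(x_i-x_j)\cdot(\partial_iH_B-\partial_jH_B)]=2n$. Put $b_i=\sum_{k\in B}|h(i-k)|a_k$ and $t=(\E|x_i-x_j|^2)^{1/2}$. Then $(J+\delta)t^2\le2n+t(b_i+b_j+2u)$, so
\[
a_i\le a_j+\frac{b_i+b_j}{J+\delta}+C .
\]
This also holds for $j=i$. Choose $i$ with $a_i$ maximal, so that $b_i\le Ja_i$, and average over $j$. We obtain $\frac\delta{J+\delta}a_i\le2\bar a+C$.
\end{proof}

\subsection{Convergence of the coarse-grained Hamiltonian}

\begin{proposition}\label{p_free}
There is a convex function $\varphi\in C^1(\R^n)$ such that, for every box $B$ with sides at least $\ell$,
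\begin{equation}\label{e_conv}
|\varphi_B(z)-\varphi(z)|\lesssim\eps(\ell)(1+|z|^2).
\end{equation}
Moreover $\varphi_B$, and hence $\varphi$, satisfies
\begin{equation}\label{e_bounds}
\max\Big(\frac\delta4|z|^2-C,\ \psi_c(z)-C(1+|z|^2)\Big)\le\varphi_B(z)\le\max_{|z'-z|\le1}\psi_c(z')+C(1+|z|^2).
\end{equation}
\end{proposition}

\begin{proof}
The first lower bound in~\eqref{e_bounds} follows from $H_B\ge\frac\delta4|x|^2-C|B|$. For the second, evaluate~\eqref{e_var} at $\pi_B^z$. Use Jensen's inequality for $\psi_c$, Lemma~\ref{l_moment}, and $\int\rho\log\rho\ge-C|B|-\int|x|^2d\rho$. For the upper bound, test~\eqref{e_var} with independent spins that are uniform in the unit ball around $z$.

Let $G$ be a box tiled by translates $B'$ of $B$. Then
\[
\Big|H_G-\sum_{B'}H_{B'}\Big|\lesssim\sum_{B'}\sum_{i\in B'}\tau\big(\dist(i,\Z^d\setminus B')\big)(1+|x_i|^2).
\]
By~\eqref{e_surface} and Lemma~\ref{l_moment}, the right side has expectation $O(|G|\eps(\ell)(1+|z|^2))$ under both $\bigotimes\pi_{B'}^z$ and $\pi_G^z$. Testing~\eqref{e_var} with the first measure bounds $\varphi_G(z)-\varphi_B(z)$ from above. For the second measure, $\int\rho\log\rho$ is at least the sum of the same quantities for the marginals. Together with the convexity of $\varphi_B$, this gives the matching lower bound. Thus
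\[
|\varphi_G(z)-\varphi_B(z)|\lesssim\eps(\ell)(1+|z|^2).
\]
Any two boxes tile a common box. Hence $\varphi$ exists and~\eqref{e_conv} holds.

It remains to prove differentiability. Fix $z$ and a unit vector $e$. By Lemma~\ref{l_moment} there is a smooth, compactly supported $\chi:\R^n\to[0,1]$ with $|\nabla\chi|\le1$ and $\int\chi(x_i)\,d\pi_B^z\ge\frac12$ for all $B$ and $i$. For $0<t\le\frac12$ let $\rho_\pm$ be the image of $\pi_B^z$ under the map $x_i\mapsto x_i\pm t\chi(x_i)e$, $i\in B$. Its mean spin is $z\pm t\theta e$ for some $\theta\ge\frac12$. By convexity and~\eqref{e_var},
\[
\varphi_B(z+\tfrac t2e)+\varphi_B(z-\tfrac t2e)-2\varphi_B(z)\le\frac{\mathcal F_B(\rho_+)+\mathcal F_B(\rho_-)-2\mathcal F_B(\pi_B^z)}{|B|}.
\]
The Jacobian, $\psi_c$ and $h$ contribute $O(t^2)$ to the right side, uniformly in $B$. The terms $U_r$ contribute at most $2u_rt$. For fixed $r$ they contribute $o(t)$ uniformly in $B$, because $\nabla U_r$ is bounded and continuous and the spins are tight. Since $\sum u_r<\infty$, the symmetric second difference of $\varphi$ at $z$ is $o(t)$ in every direction. A convex function with this property at every point is $C^1$.
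\end{proof}

\section{Logarithmic Sobolev inequality: proof of Theorem~\ref{t_lsi}}\label{s_lsi}

Write $\Gamma=\Gamma(\ell)$ and $V=V_c+\tilde U$, where $\tilde U$ collects all the terms $U_Q$. Let $a$ be the minimizer of $V_c$, and set $t_i=|x_i-a_i|$.

Number the sites of $B$ lexicographically from $1$ to $K=|B|$, and note that $\log K\lesssim\Gamma$. With $p=d(3\ell)^{d-1}$, the sites numbered $i$ and $j$ are at distance at least $|i-j|/p$. For $k\in[K]$ define
\[
\beta_i^k=\tau\big(\lceil|i-k|/p\rceil\big)\quad(i\ne k),\qquad\beta_k^k=1+\tau(1).
\]
Split $B$ into the three \emph{parts} $\{i<k\}$, $\{k\}$ and $\{i>k\}$. Then $\beta_i^k$ bounds the total strength at $i$ of the terms that meet more than one part. Moreover,
\[
\sum_i\beta_i^k\le1+\tau(1)+2p\sum_{s\le3\ell}\tau(s)\lesssim\Gamma .
\]
Let $\mathsf M_{ij}$ be the norm of the pair interaction between the sites $i$ and $j$. The matrix $\mathsf M$ is symmetric with row sums at most $J$. Define
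\[
\gamma^k=(J+\delta-\mathsf M)^{-1}\beta^k,\qquad E_k(x)=\sum_i\gamma_i^kt_i^2 .
\]
The Neumann series shows that
\[
\frac{\beta_i^k}{J+\delta}\le\gamma_i^k\lesssim1,\qquad\sum_i\gamma_i^k\lesssim\Gamma,\qquad\mathsf M\gamma^k\le(J+\delta)\gamma^k .
\]

\begin{lemma}\label{l_lyapunov}
There is $R$ with $1\le R\lesssim\Gamma$ such that, for $G=\{\max_kE_k\le R\}$ and all bounded Lipschitz $f$,
\[
\int f^2d\nu\le2\int_Gf^2d\nu+\int|\nabla f|^2d\nu .
\]
In particular $\nu(G)\ge\frac12$.
\end{lemma}

\begin{proof}
Using $\nabla V_c(a)=0$ and $2t_it_j\le t_i^2+t_j^2$, we find
\[
\frac12\nabla E_k\cdot\nabla V\ge\sum_i\gamma_i^k\Big((J+\delta)t_i^2-\sum_j\mathsf M_{ij}t_it_j-ut_i\Big)\ge\frac\delta2E_k-u\sum_i\gamma_i^kt_i\ge\frac\delta4E_k-C\Gamma .
\]
Also $\Delta E_k\lesssim\Gamma$ and $|\nabla E_k|^2\lesssim E_k$. Let $\mathcal L=\Delta-\nabla V\cdot\nabla$. For a small constant $c>0$ it follows that
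\[
-\mathcal Le^{cE_k}\ge\Big(\frac{c\delta}4E_k-C\Gamma\Big)e^{cE_k}.
\]
Set $S=\sum_ke^{cE_k}$. The probability vector $(e^{cE_k}/S)_k$ has entropy at most $\log K$, so
\[
\sum_kcE_k\,\frac{e^{cE_k}}S\ge\log S-\log K\ge c\max_kE_k-\log K .
\]
Therefore $-\mathcal LS/S\ge\frac{c\delta}4\max_kE_k-C\Gamma$. For compactly supported $f$,
\[
\int f^2\,\frac{-\mathcal LS}S\,d\nu=\int\nabla\frac{f^2}S\cdot\nabla S\,d\nu\le\int|\nabla f|^2d\nu .
\]
Hence, for some $C_1\ge1$,
\[
\int f^2\max_kE_k\,d\nu\le C_1\int|\nabla f|^2d\nu+C_1\Gamma\int f^2d\nu .
\]
This extends to bounded Lipschitz $f$ by a cutoff. With $R=2C_1\Gamma$ it gives $\int_{G^c}f^2d\nu\le\frac12\int|\nabla f|^2d\nu+\frac12\int f^2d\nu$, which proves the lemma.
\end{proof}

\begin{lemma}\label{l_paths}
For all bounded Lipschitz $f$,
\[
\iint_{G\times G}(f(x)-f(y))^2\,\nu(dx)\nu(dy)\le e^{C\Gamma}\int|\nabla f|^2d\nu .
\]
\end{lemma}

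\begin{proof}
Replacing the coordinates of $x$ by those of $y$ one at a time gives
\[
(f(x)-f(y))^2\le K\sum_kd_k^2,\qquad d_k=f(y_{<k},x_k,x_{>k})-f(y_{<k},y_k,x_{>k}).
\]
Fix $k$. Let $G_k\supset G$ be the set on which each of the three parts contributes at most $R$ to $E_k$. It is a product of three sets. Define
\[
\hat V(x)=V(x_{<k},a_k,a_{>k})+V(a_{<k},x_k,a_{>k})+V(a_{<k},a_k,x_{>k})-2V(a).
\]
Terms that meet only one part cancel in $V-\hat V$. A pair term joining two parts contributes at most $\mathsf M_{ij}t_it_j$. A term $U_Q$ joining two parts contributes at most $2\sum_{i\in Q\cap B}t_i\sup|\partial_iU_Q|$. Therefore
\[
|V-\hat V|\lesssim\sum_i\beta_i^k(1+t_i^2)\lesssim\Gamma\qquad\text{on }G_k .
\]
Let $\hat\nu$ be the probability measure proportional to $\mathbf 1_{G_k}e^{-\hat V}$. Since $\nu(G_k)\ge\frac12$, the densities of $\hat\nu$ and $\nu$ agree on $G_k$ up to a factor $e^{C\Gamma}$.

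The measure $\hat\nu$ is a product over the three parts. Its middle factor lives on a ball of radius $O(\sqrt\Gamma)$, where its potential is $\delta$-convex up to a function of oscillation $O(\sqrt\Gamma)$. By Theorem~\ref{a_convex}(ii) and comparison of densities, this factor has Poincar\'e constant at most $e^{C\Gamma}$. Under $\hat\nu\otimes\hat\nu$, the point $(y_{<k},x_k,x_{>k})$ has law $\hat\nu$, and $y_k$ is an independent copy of $x_k$. Hence
\[
\iint_{G\times G}d_k^2\,d\nu\,d\nu\le e^{C\Gamma}\iint d_k^2\,d\hat\nu\,d\hat\nu\le e^{C\Gamma}\int|\partial_kf|^2d\hat\nu\le e^{C\Gamma}\int|\partial_kf|^2d\nu .
\]
Sum over $k$ and use $K\le e^{C\Gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_lsi}]
Apply Lemma~\ref{l_lyapunov} to $f$ minus its $\nu$-average over $G$, and then apply Lemma~\ref{l_paths}. This gives $\var_\nu f\le e^{C\Gamma}\int|\nabla f|^2d\nu$.

Let $\nu_c\propto e^{-V_c}$. Since $|\nabla\tilde U|^2\le u^2K$, inequality~\eqref{e_compare} and Theorem~\ref{a_convex}(i) give
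\[
\Ent(\rho|\nu)\lesssim I(\rho|\nu_c)+K\lesssim I(\rho|\nu)+K .
\]
Theorem~\ref{a_rothaus} combines these two inequalities into the claimed LSI.
\end{proof}

\section{Approximate monotonicity: proof of Theorem~\ref{t_mono}}\label{s_mono}

In this section the constants may depend on the bound for $\|\eta\|$, which also bounds $|m|$. Write $\sigma=\sigma(\eta)=P\omega+\bar\sigma$ with $\bar\sigma\in\R^n$. Let $\pi_B=\pi_B^{\eta(B)}$ and $\pi=\bigotimes_B\pi_B$, and let $\xi=\int x\,d\pi$. Then $P\xi=\eta$, and Lemma~\ref{l_moment} gives $\|\xi\|^2\le\int\|x\|^2d\pi\lesssim1$.

For a unit vector $e\in\R^n$, convexity of $\bar H$ gives
\[
\bar\sigma\cdot e=\langle\sigma,m+e-\eta\rangle+\langle P\omega,\eta-m\rangle\le\bar H(m+e)-\bar H(\eta)+C\|\omega\| .
\]
By~\eqref{e_bounds} and $\|\omega\|\lesssim\|\omega\|_1$ we conclude that
\begin{equation}\label{e_sigma}
|\bar\sigma|^2\lesssim\mathcal M .
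\end{equation}
Next, for $x\in\mathcal X$,
\[
\langle x-\eta,v-\omega\rangle-\langle x-\xi,v-\sigma\rangle=\langle\xi-\eta,v-Pv\rangle-\langle x-\eta,\omega-P\omega\rangle .
\]
By~\eqref{e_poincare}, the right side has expectation $O(\mathcal M\ell/N)$, and $\ell/N\le1/D\le\eps(D)$. Integration by parts on $\mathcal X$ shows that
\[
\E_\rho\langle x-\xi,v-\sigma\rangle=\E_\rho\Psi,\qquad\Psi(x):=\langle x-\xi,\nabla H(x)-\sigma\rangle-n(1-N^{-d}).
\]
It therefore suffices to bound $\E_\rho\Psi$ from below.

\subsection{Choice of a reservoir site}

\begin{lemma}\label{l_pointwise}
For all $x$ we have $\Psi(x)\ge\frac\delta2\|x\|^2-C$.
\end{lemma}

\begin{proof}
Let $F(x)=\sum_i\psi_c(x_i)-\sigma\cdot x$, so that $\Hess F\ge J+\delta$. Let $y$ have law $\pi$. We use strong convexity, then $F(\xi)\le\E F(y)$, and then strong convexity again:
\begin{align*}
(x-\xi)\cdot\nabla F(x)&\ge F(x)-\E F(y)+\tfrac{J+\delta}2|x-\xi|^2\\
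&\ge\E[\nabla F(y)\cdot(x-y)]+(J+\delta)|x-\xi|^2 .
\end{align*}
The density of $\pi$ is proportional to $e^{-F-\tilde F}$ with $\|\nabla\tilde F(y)\|\le J\|y\|+u$. Integration by parts gives
\[
\E\langle\nabla F(y),x-y\rangle=-n-\E\langle\nabla\tilde F(y),x-y\rangle\ge-C(1+\|x\|).
\]
Finally, $\|\nabla H(x)-\sigma-\nabla F(x)\|\le J\|x\|+u$. Altogether $\Psi(x)\ge\delta\|x\|^2-C(1+\|x\|)$.
\end{proof}

By Lemma~\ref{l_pointwise} there is $K_0\lesssim1$ such that, if $\Psi(x)<0$, then at least half of the spins satisfy $|x_j|\le K_0$. Fix a smooth $\chi:\R^n\to[0,1]$ with $|\nabla\chi|\le1$ that equals $1$ for $|z|\le K_0$ and $0$ for $|z|\ge K_0+2$. Define a partition of unity by
\[
\Sigma=\frac{N^d}D+\sum_{j\in\Lambda}\chi(x_j)^2,\qquad e_j=\frac{\chi(x_j)^2}\Sigma\quad(j\in\Lambda),\qquad e_*=\frac{N^d}{D\,\Sigma}.
\]
On $\{\Psi<0\}$ we have $e_*\le2/D$, so
\begin{equation}\label{e_star}
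\E_\rho[e_*\Psi]\ge-C/D .
\end{equation}
The map $w\mapsto w/|w|$ has derivative of norm at most $1/|w|$. Hence
\begin{equation}\label{e_ims}
e_j\le DN^{-d},\qquad\sum_je_j|\nabla\log e_j|^2=4\sum_j|\nabla\sqrt{e_j}|^2\le\frac{4N^d}\Sigma\le4D .
\end{equation}
Let $\rho_j$ be the probability measure proportional to $e_j\rho$, with expectation $\E_j$. For a quantity $G$ that depends on $x$ and $j$, write $\E'G=\sum_j\E_\rho[e_jG]$. This is a mixture of the $\E_j$ of total mass at most one.

Let $H^D$ be obtained from $H$ by deleting all terms of range at least $D$. Then
\begin{equation}\label{e_tail}
\|\nabla(H-H^D)(x)\|\le\tau(D)(1+\|x\|).
\end{equation}
For fixed $j$, define the random field
\[
g=v+\nabla\log e_j-\nabla(H-H^D)-\sigma+c_j,\qquad c_j=\partial_jH-v_j-\partial_j\log e_j\in\R^n .
\]
We use $(x_i)_{i\ne j}$ as coordinates on $\mathcal X$. In these coordinates, differentiation in $x_i$ is the operator $\partial_i-\partial_j$. Thus the density $q$ of $\rho_j$ belongs to $W^{1,1}$ by Remark~\ref{r_ibp}, and
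\begin{equation}\label{e_score}
\nabla_{x_i}q=(g_i+\sigma_i-\partial_iH^D)\,q\qquad(i\ne j).
\end{equation}
Integration by parts gives $\E_j\Psi=\E_j\langle x-\xi,v+\nabla\log e_j-\sigma\rangle$. Since $x-\xi$ has mean zero, \eqref{e_tail} implies
\begin{equation}\label{e_psi_g}
\E'\Psi\ge\E'\langle x-\xi,g\rangle-C\eps(D)\mathcal M .
\end{equation}

We now show that $g$ varies slowly. Partition $\Lambda$ into boxes, called \emph{cells}, with sides between $L=D^4$ and $2L$. Let $P_L$ average over cells. Write $g=g'+g''$, where $g'=P_L(v-\omega)+c_j-\bar\sigma$ is constant on cells and
\[
g''=(v-P_Lv)+(P_L\omega-P\omega)+\nabla\log e_j-\nabla(H-H^D).
\]

\begin{lemma}\label{l_slow}
We have $(D/L)^d\,\E'\|g'\|^2+\E'\|g''\|^2\lesssim\eps(D)^2\mathcal M$.
\end{lemma}

\begin{proof}
On the support of $e_j$ the spin $x_j$ is bounded, so $|\partial_jH|\le C+|(Mx)_j|$. By~\eqref{e_ims},
\[
\E'|c_j|^2\lesssim D\big(1+\E_\rho\|x\|^2+\E_\rho\|v\|^2\big).
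\]
Together with~\eqref{e_sigma} this gives $\E'\|g'\|^2\lesssim D\mathcal M$. Also $(D/L)^dD\le D^{-2}$. By~\eqref{e_poincare} on blocks and on cells, \eqref{e_ims} and~\eqref{e_tail},
\[
\E'\|g''\|^2\lesssim\big((L/N)^2+DN^{-d}+\tau(D)^2\big)\mathcal M .
\]
The claim follows from $N\ge D^5$ and $D^{-1}+\tau(D)\le\eps(D)$.
\end{proof}

\subsection{Revealing the blocks}
Fix $j$. Call a block \emph{exceptional} if its distance from $j$ on the torus is less than $D$. The exceptional blocks contain $O(D^d)$ sites. Since $\max_i|g_i'|^2\le(N/L)^d\|g'\|^2$, Lemma~\ref{l_slow} gives
\begin{equation}\label{e_exceptional}
N^{-d}\,\E'\sum_{B\text{ exceptional}}|g_B|^2\lesssim\eps(D)^2\mathcal M .
\end{equation}

Color the remaining blocks greedily with $O((D/\ell)^d)$ colors, so that blocks of the same color are at distance at least $D$ on the torus. Let $B_1,\dots,B_s$ be the blocks of one color. For $0\le k\le s$ let $\mathcal G_k$ be the $\sigma$-field generated by the spins outside $\{j\}\cup B_{k+1}\cup\dots\cup B_s$. For $B=B_k$ set
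\[
b_B=\E_j[g_B\mid\mathcal G_{k-1}],\qquad\Delta_B=\E_j[g_B\mid\mathcal G_k]-b_B .
\]

\begin{lemma}\label{l_increments}
We have $N^{-d}\,\E'\sum_B|\Delta_B|^2\lesssim\eps(D)^2\mathcal M$, where the sum is over all non-exceptional blocks.
\end{lemma}

\begin{proof}
Split $\Delta_B=\Delta_B'+\Delta_B''$ according to $g=g'+g''$. Clearly $\sum_B\E_j|\Delta_B''|^2\le\E_j|g''|^2$. Let $g'(\mathcal C)$ be the value of $g'$ on the cell $\mathcal C$. For one color, orthogonality of martingale increments gives
\begin{align*}
\sum_k\E_j|\Delta_{B_k}'|^2&=\sum_{\mathcal C}\sum_k|B_k\cap\mathcal C|\ \E_j\big|\E_j[g'(\mathcal C)\mid\mathcal G_k]-\E_j[g'(\mathcal C)\mid\mathcal G_{k-1}]\big|^2\\
&\le(3\ell)^d\sum_{\mathcal C}\E_j|g'(\mathcal C)|^2\le(3\ell/L)^d\,\E_j|g'|^2 .
\end{align*}
Sum over the colors, average over $j$, and apply Lemma~\ref{l_slow}.
\end{proof}

Let $M^D$ be the matrix of the pair terms of $H^D$. For $i$ in the block $B$ put
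\[
\lambda_i=\tau_i+\sum_{i'\notin B}|M_{ii'}^D|\,|x_{i'}| .
\]

\begin{lemma}\label{l_block}
For every non-exceptional block $B$,
\[
-\E_j[g_B\cdot(x_B-\xi_B)]\le\E_j\Big[|\Delta_B||x_B-\xi_B|+e^{C\Gamma(\ell)}|\Delta_B|^2+\sum_{i\in B}\lambda_i\Big(|x_i|+\int|y_i|\,\pi_B(dy)\Big)\Big].
\]
\end{lemma}

\begin{proof}
Let $B=B_k$. Since $3\ell\le D$ and $3D\le N$, the terms of $H^D$ that meet $B$ add up to $H_B+W$, where $W$ consists of terms that meet both $B$ and its complement. Apart from $x_B$, they involve only $\mathcal G_0$-measurable spins. Moreover $|\partial_iW|\le\lambda_i$ for $i\in B$, and $\lambda_i$ is $\mathcal G_0$-measurable.

Let $\rho_B$ be the conditional law of $x_B$ under $\rho_j$ given $\mathcal G_{k-1}$, and define
\[
\nu(dx_B)\propto\exp\big((b_B+\sigma_B)\cdot x_B-H_B-W\big)dx_B .
\]
This is a measure of the form considered in Theorem~\ref{t_lsi}, because the pair terms of $W$ are linear in $x_B$. Integrate~\eqref{e_score} over the spins in $B_{k+1},\dots,B_s$. For $i\in B$, the function $\partial_iH^D$ does not depend on these spins or on $x_j$. Hence $\nabla\log(d\rho_B/d\nu)=\Delta_B$, and Theorem~\ref{t_lsi} gives
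\[
\E_j\Ent(\rho_B|\nu)\le e^{C\Gamma(\ell)}\,\E_j|\Delta_B|^2 .
\]
Up to a constant, $\log(d\nu/d\pi_B)=b_B\cdot x_B-W$. Consequently
\begin{align*}
\int(b_B\cdot x_B-W)\,d(\rho_B-\pi_B)&=\Ent(\rho_B|\pi_B)-\Ent(\rho_B|\nu)+\Ent(\pi_B|\nu)\\
&\ge-\Ent(\rho_B|\nu).
\end{align*}
Since $|W(x_B)-W(0)|\le\sum_{i\in B}\lambda_i|x_i|$, we obtain
\[
-b_B\cdot\Big(\int x_B\,d\rho_B-\xi_B\Big)\le\Ent(\rho_B|\nu)+\sum_{i\in B}\lambda_i\int|x_i|\,d(\rho_B+\pi_B).
\]
Finally $x_B$ is $\mathcal G_k$-measurable, so $\E_j[g_B\cdot(x_B-\xi_B)]=\E_j[(\Delta_B+b_B)\cdot(x_B-\xi_B)]$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_mono}]
For $i\in B$ we have $\sum_{i'\notin B}|M^D_{ii'}|\le\tau_i$. By the symmetry of $M^D$, Lemma~\ref{l_moment} and~\eqref{e_surface},
\[
N^{-d}\sum_i\lambda_i\Big(|x_i|+\int|y_i|\,\pi(dy)\Big)\lesssim N^{-d}\sum_i\tau_i|x_i|^2+\eps(\ell).
\]
Sum Lemma~\ref{l_block} over the non-exceptional blocks and average over $j$. Use Lemma~\ref{l_increments} for these blocks and~\eqref{e_exceptional} for the others, together with the Cauchy--Schwarz inequality. This gives
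\[
-\E'\langle x-\xi,g\rangle\lesssim\eps(\ell)+N^{-d}\sum_i\tau_i\,\E_\rho|x_i|^2+\big(\eps(D)+e^{C\Gamma(\ell)}\eps(D)^2\big)\mathcal M .
\]
Since $\E_\rho\Psi=\E_\rho[e_*\Psi]+\E'\Psi$, the theorem follows from~\eqref{e_star} and~\eqref{e_psi_g}.
\end{proof}

\section{Hydrodynamic limit: proof of Theorems~\ref{t_hydro} and~\ref{t_quant}}\label{s_hydro}

In this section the constants may depend on $E_0$ and $T$, and we take $T\ge1$. We may assume that $X_0$ has law $f_0\mu$ with $\log f_0$ bounded. Indeed, every Dirac mass is a limit of such laws, with convergence of second moments. The left side in Theorem~\ref{t_quant} is lower semicontinuous under this approximation, because the solution depends continuously on its starting point. The right side is affine in $\Theta$, so we can then integrate over the starting point.

Under this assumption $X_t$ has law $\rho_t=f_t\mu$, where $\log f_t$ is bounded and $f_t\in H^1(\mu)$ for $t>0$. With $v_t=\nabla\log f_t$, we have for fixed $y\in\mathcal X$
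\begin{align}
\frac d{dt}\frac12\E\|X_t-y\|_{-1}^2&=-\E\langle X_t-y,v_t\rangle=n(1-N^{-d})-\E\langle X_t-y,\nabla H(X_t)\rangle,\label{e_evolution}\\
\frac d{dt}N^{-d}\Ent(\rho_t|\mu)&=-\E\|v_t\|_1^2 .\label{e_dissipation}
\end{align}

We choose the blocks so that
\begin{equation}\label{e_grid}
N^{-d}\sum_i\tau_i\int_0^T\E|X_{t,i}|^2dt\lesssim\eps(\ell)\int_0^T\E\|X_t\|^2dt .
\end{equation}
To do so, cut each coordinate axis after the sites $a+k\ell$ with $1\le k\le\lfloor N/\ell\rfloor-2$, where $a\in[\ell]$. In the free case, the average of $\tau_i$ over $a$ is at most $2d\eps(\ell)$ for every $i$. In the periodic case, \eqref{e_surface} gives the same bound for the average over all translates of one such partition, and the model is translation invariant. Hence some choice satisfies~\eqref{e_grid}.

As in~\cite{GOVW09}, the mesoscopic dynamics $\eta_t$ is the gradient flow of $\bar H$ on $Y$ for the norm $\|\cdot\|_{-1}$. We start it from the block averages $\eta_0$ of $\zeta_0$. With $\omega_t=-A^{-1}\dot\eta_t$, the equation says that $\sigma(\eta_t)-P\omega_t$ is constant. It implies
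\[
\frac d{dt}\bar H(\eta_t)=-\|\dot\eta_t\|_{-1}^2=-\|\omega_t\|_1^2 .
\]
Jensen's inequality and Proposition~\ref{p_free} give $\bar H(\eta_0)\lesssim1$. Therefore
\begin{equation}\label{e_meso}
\sup_t\|\eta_t\|\lesssim1,\qquad\int_0^T\|\omega_t\|_1^2dt\lesssim1,\qquad\|\eta_t-\eta_0\|_{-1}^2\lesssim t .
\end{equation}

\begin{proposition}\label{p_micro}
The quantity $\sup_{t\le T}\E\|X_t-\eta_t\|_{-1}^2$ satisfies the bound of Theorem~\ref{t_quant}.
\end{proposition}

\begin{proposition}\label{p_macro}
We have $\sup_{t\le T}\|\eta_t-\zeta_t\|_{H^{-1}}^2\lesssim\eps(\ell)$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t_hydro} and~\ref{t_quant} and of Corollary~\ref{c_rates}]
Theorem~\ref{t_quant} follows from the two propositions and the triangle inequality.

For Theorem~\ref{t_hydro}, apply Theorem~\ref{t_quant} to a smooth profile $\tilde\zeta_0$ of mean $m$. Let $N\to\infty$ and then $\ell\to\infty$. Since the flow~\eqref{e_pde} is a contraction in $H^{-1}$, the upper limit of the error is at most $C_d\|\zeta_0-\tilde\zeta_0\|_{H^{-1}}^2$. This can be made arbitrarily small.

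Under~\eqref{e_decay} we have $\eps(D)^{1/2}\lesssim N^{-2c_1}$ for some $c_1>0$. For $\ell\geq2$, the quantity $\eps(\ell)$ is at most of order $\ell^{d-\alpha}$, $\ell^{-1}\log\ell$ or $\ell^{-1}$, according as $\alpha$ is less than, equal to or greater than $d+1$. In the four cases of the corollary, let $\ell$ be the integer part of
\[
c(\log N)^{\frac1{2d-\alpha}},\qquad N^c,\qquad c\Big(\frac{\log N}{\log\log N}\Big)^{\frac1{d-1}},\qquad c(\log N)^{\frac1{d-1}},
\]
respectively. For small $c$ and large $N$ we have $e^{C\Gamma(\ell)}\le N^{c_1}$, and the rates follow.
\end{proof}

\subsection{Proof of Proposition~\ref{p_micro}}
Since $\|\eta_0-\zeta_0\|_{H^{-1}}\lesssim\ell/N$, we have
\[
\Theta':=\E\|X_0-\eta_0\|_{-1}^2\le C_d\Theta+C\eps(\ell).
\]
The next lemma removes the need for an entropy assumption.

\begin{lemma}\label{l_layer}
For $0<t\le T$,
\[
\E\|X_t-\eta_0\|_{-1}^2+\frac\delta2\int_0^t\E\|X_s\|^2ds\le\Theta'+Ct,\qquad N^{-d}\Ent(\rho_t|\mu)\lesssim\frac{1+\Theta}t .
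\]
\end{lemma}

\begin{proof}
By~\eqref{e_bounds} we have $N^{-d}H_c(\eta_0)\lesssim1$. Convexity of $H_c$ then gives
\[
\langle x-\eta_0,\nabla H(x)\rangle\ge N^{-d}\big(H_c(x)-H_c(\eta_0)\big)-u\|x-\eta_0\|\ge\frac\delta4\|x\|^2-C .
\]
The first claim follows from~\eqref{e_evolution}.

Let $\mu_c\propto e^{-H_c}$ on $\mathcal X$. The last display also holds with $H_c$ in place of $H$, so integration by parts gives $\int\|x\|^2d\mu_c\lesssim1$. Apply Theorem~\ref{a_convex}(iv) to $\rho_t$ and $\mu_c$. It gives a coupling $(X_t,X')$ such that
\begin{align*}
N^{-d}\Ent(\rho_t|\mu_c)&\le\E\langle X_t-X',v_t-\nabla U(X_t)\rangle-\frac\delta2\E\|X_t-X'\|^2\\
&\le\big(\E\|X_t-X'\|_{-1}^2\big)^{1/2}\big(\E\|v_t\|_1^2\big)^{1/2}+\frac{u^2}{2\delta}.
\end{align*}
By the first claim, $\E\|X_t-X'\|_{-1}^2\lesssim1+\Theta$. Let $S(t)=N^{-d}\Ent(\rho_t|\mu)$. Using~\eqref{e_compare} and~\eqref{e_dissipation}, we arrive at
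\[
(S-C)_+^2\lesssim(1+\Theta)\,(-S').
\]
Integrating this inequality gives $S(t)\le C+C(1+\Theta)/t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_micro}]
Let $t_0=\min(1,\eps(D)^{1/2})$. For $t\le t_0$, Lemma~\ref{l_layer} and~\eqref{e_meso} give
\[
\E\|X_t-\eta_t\|_{-1}^2\le2\Theta'+Ct_0 .
\]
For later times, \eqref{e_evolution} gives
\[
\frac d{dt}\frac12\E\|X_t-\eta_t\|_{-1}^2=-\E\langle X_t-\eta_t,v_t-\omega_t\rangle,
\]
and Theorem~\ref{t_mono} bounds the right side. By~\eqref{e_dissipation}, \eqref{e_meso} and Lemma~\ref{l_layer}, we have $\int_{t_0}^T\mathcal M\,dt\lesssim(1+\Theta)/t_0$. By~\eqref{e_grid} and Lemma~\ref{l_layer}, the term containing $\tau_i$ has time integral $O((1+\Theta)\eps(\ell))$. Since $\eps(D)/t_0\lesssim\eps(D)^{1/2}$, the proposition follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p_macro}}
Let $w_t$ be as in Theorem~\ref{a_flow}. Then $\partial_t\zeta=\Delta w$, $\int_0^T\|\nabla w\|_{L^2}^2dt\lesssim1$ and $\sup_t\|\zeta_t\|_{L^2}\lesssim1$.

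Let $\phi$ be a smooth, even, non-negative mollifier of width $N^{-1/2}$. Let $\Pi$ average over the cubes of mesh $1/N$, and set $y_t=\Pi(\phi*\zeta_t)\in\mathcal X$. Then
\[
\|y-\zeta\|_{H^{-1}}\lesssim N^{-1/2},\qquad\Phi(Py)\le\Phi(\zeta).
\]
As a difference operator on functions on $\T^d$, the operator $A$ commutes with $\Pi$. By Taylor's formula,
\[
\|(A+\Delta)(\phi*w)\|_{L^2}\lesssim N^{-2}\|\nabla^4(\phi*w)\|_{L^2}\lesssim N^{-1/2}\|\nabla w\|_{L^2}.
\]
We also have $\dot y=\Pi\Delta(\phi*w)$ and $\|\Pi(\phi*w)-w\|_{L^2}\lesssim N^{-1/2}\|\nabla w\|_{L^2}$. Hence $\|A^{-1}\dot y+w\|_{L^2}\lesssim N^{-1/2}\|\nabla w\|_{L^2}$, and therefore
\[
\frac d{dt}\frac12\|\eta-y\|_{-1}^2\le\langle y-\eta,\omega\rangle+\int(\eta-\zeta)\cdot w+CN^{-1/2}\|\nabla w\|_{L^2}.
\]
By~\eqref{e_poincare}, convexity of $\bar H$ and~\eqref{e_conv},
\[
\langle y-\eta,\omega\rangle\le\bar H(Py)-\bar H(\eta)+C\frac\ell N\|\omega\|_1\le\Phi(\zeta)-\Phi(\eta)+C\eps(\ell)+C\frac\ell N\|\omega\|_1 .
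\]
By~\eqref{e_subgradient}, $\int(\eta-\zeta)\cdot w\le\Phi(\eta)-\Phi(\zeta)$. The free energies cancel. Integrate in time, using~\eqref{e_meso} and $\|\eta_0-y_0\|_{-1}\lesssim\ell/N+N^{-1/2}$. Since $\ell/N$ and $N^{-1/2}$ are at most $1/\ell\le\eps(\ell)$, the proposition follows. \qed

\section{Optimality of the rate: proof of Theorem~\ref{t_lower}}\label{s_lower}

We construct two models with different hydrodynamic equations. Their dynamics agree until a droplet of size $\ell$ appears, and for a suitable $\ell$ this is unlikely to happen before time $1$. So the error must be large for at least one of them. Throughout, $N$ is even, $a=\alpha-d\in(0,1)$, and constants may depend on $\alpha$.

\subsection{A model with a flat free energy}
Let $H^0$ be the periodic scalar Hamiltonian with
\[
\psi^0(z)=z^4-Rz^2,\qquad h^0(k)=-|k|_1^{-\alpha}\quad(k\neq0).
\]
It satisfies our assumptions by Remark~\ref{r_class}. Let $\varphi^0$ be its free energy, and let $\nu\propto e^{-H^0}$ on $\R^\Lambda$. Write $\bar y$ for the mean of $y$. The symbol in Theorem~\ref{a_gauss} satisfies $\lambda(p)\gtrsim|p|^a$. The next lemma is the classical infrared argument of~\cite{FILS78}.

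\begin{lemma}\label{l_flat}
If $R$ is large, there is $m_0>0$ such that $\varphi^0$ is constant on $[-m_0,m_0]$. Moreover, $\E_\nu y_i^4$ and $\E_\nu(\partial_iH^0)^2$ are bounded uniformly in $N$.
\end{lemma}

\begin{proof}
The identity $\E_\nu[y\cdot\nabla H^0]=N^d$ bounds $\E_\nu y_i^4$. Next,
\[
0\le\E_\nu(\partial_iH^0)^2=\E_\nu\partial_i^2H^0\le12\,\E_\nu y_i^2-2R .
\]
By Theorem~\ref{a_gauss}, $\E_\nu y_i^2-\E_\nu\bar y^2\le N^{-d}\sum_{p\ne0}\lambda(p)^{-1}$, which is bounded independently of $N$ and $R$. Fix $R$ so large that $\E_\nu\bar y^2\ge1$. By H\"older's inequality, $z_N:=\E_\nu|\bar y|\ge m_0$ for some $m_0>0$.

The measure $\nu$ minimizes $\int H^0d\rho+\int\rho\log\rho$. Conditioning it on $\{\bar y>0\}$ raises this functional by $\log2$ and produces mean spin $z_N$. By~\eqref{e_surface}, the periodic and free Hamiltonians differ by $o(N^d)$ in expectation whenever the single-site second moments are bounded. Hence~\eqref{e_var} gives $\varphi^0_\Lambda(z_N)\le\varphi^0_\Lambda(0)+o(1)$. Since $\varphi^0_\Lambda$ is even and convex, the claim follows.
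\end{proof}

Write a two-component configuration as $(x,y)$, and let $\tilde x_j=(-1)^{j_1}x_j$. The \emph{first model} is $H^0(\tilde x)+H^0(y)$. Its potential is $\psi^0(z_1)+\psi^0(z_2)$, and its pair interaction is $h^0(k)\operatorname{diag}((-1)^{k_1},1)$. Its free energy is the sum of a function of $z_1$ and $\varphi^0(z_2)$. The minimum of this free energy is $2\varphi^0(0)$, because the map $x\mapsto\tilde x$ preserves the partition function at zero field.

\subsection{Droplets are rare}
For a cube $Q$ of side $2\ell$ define
\[
S_Q(x)=\frac1{|Q|}\sum_{j\in Q}e^{\mathrm i\pi j_1/\ell}\,\tilde x_j,\qquad\bar y_Q=\frac1{|Q|}\sum_{j\in Q}y_j .
\]
The functions $|S_Q|$ are translates of each other. The real and imaginary parts of $S_Q$ have the form $g\cdot\tilde x$ with $\sum g_j=0$, $\sum|g_j|\le1$ and $|g|^2\le\ell^{-d}$. Splitting at $|p|=1/\ell$ gives
\[
N^{-d}\sum_{p\ne0}\frac{|\hat g(p)|^2}{\lambda(p)}\lesssim N^{-d}\sum_{0<|p|\le1/\ell}|p|^{-a}+\ell^a|g|^2\lesssim\ell^{a-d}.
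\]
If $\tilde x$ has law $\nu$, Theorem~\ref{a_gauss} yields
\[
\mathbb P\big(|S_Q|\ge m_0/8\big)\le4\exp(-c_2\ell^{d-a}).
\]
Let $q$ be an integer to be chosen later. From now on $\ell$ is the smallest multiple of $2q$ with $c_2\ell^{d-a}\ge(2d+6)\log N$. Fix a smooth $\vartheta:[0,\infty)\to[0,1]$ that equals $0$ on $[0,m_0/4]$ and $1$ on $[m_0/2,\infty)$.

\begin{lemma}\label{l_start}
For large $N$ there is $x^0\in\R^\Lambda$, with mean $m_1$, such that $m_1^2+\|x^0-m_1\|_{H^{-1}}^2\lesssim1/N$ and the following holds. With probability at least $\frac12$, the $x$-component of the first model started from $x^0$ satisfies $|S_Q|<m_0/4$ for all $Q$ and all $t\le1$.
\end{lemma}

\begin{proof}
The $x$-component is a Markov process; let $\mathcal L$ be its generator. It is stationary if $\tilde x$ has law $\nu$. Let $F=\sum_Q\vartheta(2|S_Q|)$, which is at least $1$ as soon as some $|S_Q|\ge m_0/4$. By Lemma~\ref{l_flat}, the function $\mathcal L\vartheta(2|S_Q|)$ has $L^2$ norm $O(N^2)$. It vanishes outside an event of probability $O(N^{-2d-6})$. By optional stopping, the stationary process reaches $\{F\ge1\}$ before time $1$ with probability at most
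\[
\E F+\E|\mathcal LF|\lesssim N^d\,N^2\,N^{-d-3}=N^{-1}.
\]
The Fourier modes of $x$ with $|p|\le1$ are modes of $\tilde x$ away from the origin, so they satisfy $\E|\hat x(p)|^2\lesssim N^d$. Hence
\[
\E\big[\bar x^2+\|x-\bar x\|_{-1}^2\big]\lesssim N^{-d}\Big(1+\sum_{0<|p|\le1}(N|p|)^{-2}\Big)+N^{-2}\,\E\|x\|^2\lesssim N^{-1}.
\]
Markov's inequality now provides $x^0$.
\end{proof}

\subsection{The perturbed free energy}
Let $K_1,K_2\ge1$ and $\kappa=K_2\ell^{-a}$. Choose a smooth $G:\R\to[0,K_1]$ with $|G'|\le1$ and $|G(t)-\min(|t|,K_1)|\le1/K_1$. The \emph{second model} is the first one with the additional terms
\[
U_Q(x,y)=\kappa\,\vartheta(|S_Q(x)|)\,\big(G(\bar y_Q)-K_1\big)
\]
for all cubes $Q$ of side $2\ell$. We have $u_{2\ell}\lesssim K_1K_2\ell^{-a}$, so~\eqref{e_decay} holds with $C_0$ independent of $N$. For large $N$ we have $u_{2\ell}\le1$. The constants below are therefore independent of $K_1$, $K_2$ and $q$.

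\begin{lemma}\label{l_perturbed}
The free energy $\varphi$ of the second model satisfies, for all $z\in\R^2$,
\[
\frac{\varphi(z)-\varphi(0)}\kappa\ge|z_2|-C\Big(\frac{1+|z|^2}{K_1}+\frac{K_1}{\sqrt q}+\frac{q^a}{K_2}\Big).
\]
\end{lemma}

\begin{proof}
We have $U_Q/\kappa\ge|\bar y_Q|-K_1-(1+\bar y_Q^2)/K_1$. Evaluate~\eqref{e_var} at its minimizer, use Lemma~\ref{l_moment}, and let the box grow. This gives
\begin{equation}\label{e_lower_phi}
\varphi(z)\ge2\varphi^0(0)+\kappa\Big(|z_2|-K_1-C\frac{1+|z|^2}{K_1}\Big).
\end{equation}

For an upper bound on $\varphi(0)$, take a large cube whose side is a multiple of $2\ell$, and tile it by cubes $B$ of side $\ell/q$. Let all tiles and both components be independent. On each tile let $y$ have the scalar grand canonical law $\pi_B^0$. Let $\tilde x$ have law $\pi_B^{m_0}$ if $j_1\in[\ell]$ modulo $2\ell$ on the tile, and law $\pi_B^{-m_0}$ otherwise. A shift by the even number $\ell$ in the first direction reverses the sign of $\E x$. So this measure has mean spin $0$.

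By Lemma~\ref{l_flat} and the tiling estimate in the proof of Proposition~\ref{p_free}, its free energy per site in the first model is at most $2\varphi^0(0)+C(\ell/q)^{-a}$. By independence and Lemma~\ref{l_moment}, $S_Q$ and $\bar y_Q$ have variance $O(1/q)$. Incomplete tiles fill a fraction $O(1/q)$ of $Q$, and the phase in $S_Q$ varies by $O(1/q)$ on a tile. Hence $\E\bar y_Q=O(1/q)$ and
\[
|\E S_Q|\ge\frac{m_0}\ell\Big|\sum_{s=1}^\ell e^{\mathrm i\pi s/\ell}\Big|-\frac Cq\ge\frac{2m_0}\pi-\frac Cq .
\]
Since $2/\pi>1/2$, we get $\E\vartheta(|S_Q|)\ge1-C/\sqrt q$. Also $\E G(\bar y_Q)\le1/K_1+C/\sqrt q$. Therefore
\[
\varphi(0)\le2\varphi^0(0)+\kappa\Big(-K_1+\frac1{K_1}+\frac{CK_1}{\sqrt q}+\frac{Cq^a}{K_2}\Big).
\]
Subtract this from~\eqref{e_lower_phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_lower}]
Let $k=\lceil\ell^{a/2}\rceil$ and
\[
\zeta_0(\theta)=\big(m_1,\ m_0\cos(2\pi k\theta_1)\big),\qquad m=(m_1,0).
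\]
Start both models from $x^0$ and the lattice averages of the cosine. Then $\Theta\lesssim1/N$, and $\Phi(\zeta_0)\lesssim1$ for both models by~\eqref{e_bounds}. By Lemma~\ref{l_flat}, the profile $\zeta_0$ is a stationary solution of~\eqref{e_pde} for the first model.

Let $\zeta_t$ be the solution for the second model. By~\eqref{e_evi},
\[
\Phi(\zeta_1)\le\varphi(m)+Ck^{-2}\le\varphi(0)+CN^{-1/2}+C\kappa/K_2 .
\]
Here we used that $\varphi$ is uniformly Lipschitz near $0$, by convexity and~\eqref{e_bounds}. Since $\|\zeta_1\|_{L^2}\lesssim1$, Lemma~\ref{l_perturbed} shows that the second component of $\zeta_1$ satisfies
\[
\|\zeta_1^{(2)}\|_{L^1}\lesssim\frac1{K_1}+\frac{K_1}{\sqrt q}+\frac{q^a}{K_2}+\frac{N^{-1/2}}\kappa .
\]
Choose $K_1$, then $q$, then $K_2$ so that $\|\zeta_1^{(2)}\|_{L^1}\le m_0/4$ for large $N$. Then
\[
\int(\zeta_0^{(2)}-\zeta_1^{(2)})\cos(2\pi k\theta_1)\,d\theta\ge\frac{m_0}4,
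\]
and so $\|\zeta_1-\zeta_0\|_{H^{-1}}^2\gtrsim k^{-2}\gtrsim\ell^{-a}$.

Drive the dynamics $X^{\mathrm I}$ and $X^{\mathrm{II}}$ of the two models by the same Brownian motion. The terms $U_Q$ vanish on $\{\max_Q|S_Q|<m_0/4\}$. By pathwise uniqueness and Lemma~\ref{l_start}, $X_1^{\mathrm I}=X_1^{\mathrm{II}}$ with probability at least $\frac12$. Hence
\[
\E\|X_1^{\mathrm I}-\zeta_0\|_{H^{-1}}^2+\E\|X_1^{\mathrm{II}}-\zeta_1\|_{H^{-1}}^2\ge\frac14\|\zeta_1-\zeta_0\|_{H^{-1}}^2\gtrsim(\log N)^{-\frac a{d-a}} .
\]
At least one of the two models therefore has the asserted error.
\end{proof}

\appendix

\section{Results quoted from the literature}

Parts (i)--(iii) of the next theorem are the Bakry--\'Emery criterion, the Brascamp--Lieb inequality and Herbst's bound; see~\cite{BGL14}. Part (iv) is due to Cordero-Erausquin~\cite{CE02}. In the stated generality it follows from~\cite[Section 10.1.1 and Theorem 10.4.9]{AGS08}.

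\begin{theorem}\label{a_convex}
Let $\nu_c\propto e^{-V}$ on a Euclidean space, with $\Hess V\ge\delta>0$.
\begin{itemize}
\item[(i)] For all $\rho$, $\Ent(\rho|\nu_c)\le I(\rho|\nu_c)/(2\delta)$.
\item[(ii)] The measure $\nu_c$ conditioned on a convex body has Poincar\'e constant at most $1/\delta$.
\item[(iii)] If $|\nabla F|\le L$, then $\log\int e^Fd\nu_c\le\int F\,d\nu_c+L^2/(2\delta)$.
\item[(iv)] If $\rho=f\nu_c$ has finite second moment and $I(\rho|\nu_c)<\infty$, then there is a coupling $(X,X')$ of $\rho$ and $\nu_c$ with
\[
\Ent(\rho|\nu_c)\le\E\Big[(X-X')\cdot\nabla\log f(X)-\frac\delta2|X-X'|^2\Big].
\]
\end{itemize}
\end{theorem}

If $\nu\propto e^{-F}\nu_c$ with $|\nabla F|\le L$, then the entropy inequality and (iii) give
\begin{equation}\label{e_compare}
\Ent(\rho|\nu)=\Ent(\rho|\nu_c)+\int F\,d\rho+\log\int e^{-F}d\nu_c\le2\Ent(\rho|\nu_c)+\frac{L^2}\delta .
\end{equation}

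\begin{theorem}[Rothaus; see {\cite[Section 5.1]{BGL14}}]\label{a_rothaus}
Suppose that $\nu$ has Poincar\'e constant $C_P$ and that $\Ent(\rho|\nu)\le aI(\rho|\nu)+b$ for all $\rho$. Then $\Ent(\rho|\nu)\le(a+C_P(b+2))I(\rho|\nu)$ for all $\rho$.
\end{theorem}

By Proposition~\ref{p_free}, the functional $\Phi$, extended by $+\infty$ outside $L^2$, is convex, lower semicontinuous and densely defined on the elements of $H^{-1}$ with mean $m$. The theory of gradient flows in Hilbert spaces gives the following.

\begin{theorem}[{\cite[Chapter III]{Bre73}}]\label{a_flow}
The gradient flow of $\Phi$ is a contraction semigroup. If $\Phi(\zeta_0)<\infty$, then $\zeta$ is the unique curve starting at $\zeta_0$ such that $\partial_t\zeta=\Delta w$, where $w\in L^2(0,T;H^1)$ has mean zero and, for almost every $t$,
\begin{equation}\label{e_subgradient}
\Phi(z)\ge\Phi(\zeta_t)+\int w_t\cdot(z-\zeta_t)\qquad\text{for all }z\in L^2\text{ of mean }m .
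\end{equation}
Moreover $\Phi(\zeta_t)+\int_0^t\|\nabla w_s\|_{L^2}^2ds=\Phi(\zeta_0)$, and for the same $z$,
\begin{equation}\label{e_evi}
\Phi(\zeta_t)\le\Phi(z)+\frac1{2t}\|\zeta_0-z\|_{H^{-1}}^2 .
\end{equation}
\end{theorem}

Since $\varphi\in C^1$, condition~\eqref{e_subgradient} says exactly that $\nabla\varphi(\zeta_t)-w_t$ is constant. One direction is convexity. For the other, test with bounded perturbations of mean zero supported in $\{|\zeta_t|\le K\}$, and let $K\to\infty$. Thus $\zeta$ is the weak solution of~\eqref{e_pde}.

\begin{theorem}[Gaussian domination; {\cite{FILS78}, \cite[Theorem 5.6]{Bis09}}]\label{a_gauss}
Let $N$ be even and let $\nu$ be as in Section~\ref{s_lower}. For $p\in\frac{2\pi}N\Z^d\cap(-\pi,\pi]^d$ set
\[
\hat g(p)=\sum_jg_je^{-\mathrm ip\cdot j},\qquad\lambda(p)=\sum_{k\ne0}|k|_1^{-\alpha}(1-\cos k\cdot p).
\]
Then every real $g$ with $\sum_jg_j=0$ satisfies
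\[
\log\E_\nu e^{g\cdot y}\le\frac1{2N^d}\sum_{p\ne0}\frac{|\hat g(p)|^2}{\lambda(p)} .
\]
In particular $\E_\nu|\hat y(p)|^2\le N^d/\lambda(p)$ for $p\ne0$.
\end{theorem}

The bound does not depend on the single-site measure, so it passes from bounded spins to the quartic potential by truncation.

\begin{thebibliography}{DMOW18}

\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[Aus19]{Aus19} T.~Austin, The structure of low-complexity Gibbs measures on product spaces, \emph{Ann. Probab.} 47 (2019).

\bibitem[BBCG08]{BBCG08} D.~Bakry, F.~Barthe, P.~Cattiaux and A.~Guillin, A simple proof of the Poincar\'e inequality for a large class of probability measures, \emph{Electron. Commun. Probab.} 13 (2008).

\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

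\bibitem[Bis09]{Bis09} M.~Biskup, Reflection positivity and phase transitions in lattice spin models, in Lecture Notes in Math. 1970, Springer, 2009; arXiv:math-ph/0610025.

\bibitem[Bre73]{Bre73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[CE02]{CE02} D.~Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, \emph{Arch. Ration. Mech. Anal.} 161 (2002).

\bibitem[DMOW18]{DMOW18} D.~Dizdar, G.~Menz, F.~Otto and T.~Wu, The quantitative hydrodynamic limit of the Kawasaki dynamics, arXiv:1807.09850.

\bibitem[Eld18]{Eld18} R.~Eldan, Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations, \emph{Geom. Funct. Anal.} 28 (2018).

\bibitem[FM14]{FM14} M.~Fathi and G.~Menz, Hydrodynamic limit for conservative spin systems with super-quadratic, partially inhomogeneous single-site potential, arXiv:1405.3327.

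\bibitem[Fri87]{Fri87} J.~Fritz, On the hydrodynamic limit of a one-dimensional Ginzburg--Landau lattice model. The a priori bounds, \emph{J. Stat. Phys.} 47 (1987).

\bibitem[FILS78]{FILS78} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Phase transitions and reflection positivity. I. General theory and long range lattice models, \emph{Comm. Math. Phys.} 62 (1978).

\bibitem[GOVW09]{GOVW09} N.~Grunewald, F.~Otto, C.~Villani and M.~G.~Westdickenberg, A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).

\bibitem[GPV88]{GPV88} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem[KMN20]{KMN20} Y.~Kwon, G.~Menz and K.~Nam, Hydrodynamic limit of the Kawasaki dynamics on the 1d-lattice with strong, finite-range interaction, arXiv:2010.01266.

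\bibitem[Mar99]{Mar99} F.~Martinelli, Lectures on Glauber dynamics for discrete spin models, in Lecture Notes in Math. 1717, Springer, 1999.

\bibitem[MN14]{MN14} G.~Menz and R.~Nittka, Decay of correlations in 1D lattice systems of continuous spins and long-range interaction, \emph{J. Stat. Phys.} 156 (2014).

\bibitem[MO13]{MO13} G.~Menz and F.~Otto, Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential, \emph{Ann. Probab.} 41 (2013).

\bibitem[Rez90]{Rez90} F.~Rezakhanlou, Hydrodynamic limit for a system with finite range interactions, \emph{Comm. Math. Phys.} 129 (1990), 445--480.

\bibitem[Sch94]{Sch94} R.~H.~Schonmann, Slow droplet-driven relaxation of stochastic Ising models in the vicinity of the phase coexistence region, \emph{Comm. Math. Phys.} 161 (1994).

\bibitem[Yau91]{Yau91} H.-T.~Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, \emph{Lett. Math. Phys.} 22 (1991).

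\end{thebibliography}

\end{document}
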